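\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\nsfw{\mathop{\mathrm{nsfw}}}

\begin{document}

\title{A short proof that non-separating face-width six forces a $K_6$-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krakovski and Mohar proved that non-separating face-width at least $7$ forces a
$K_6$-minor in a graph embedded in any surface other than the sphere. A short,
elementary proof of this theorem is given. The same proof lowers the bound to $6$.
\end{abstract}

\section{Introduction}

Surfaces are compact and connected, and have no boundary unless they arise by cutting;
the boundary curves are then called \emph{cuffs}. Curves are piecewise linear. We add
closed curves on a surface $\Sigma$ as elements of $H_1(\Sigma;\mathbb Z_2)$, and call a
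closed curve \emph{trivial} if its class is zero. Recall that a simple closed curve is
trivial exactly when it separates $\Sigma$, and that two closed curves which cross exactly
once are both non-trivial. If $\Sigma$ is not the sphere and $G$ is a graph embedded in
$\Sigma$, the \emph{non-separating face-width} $\nsfw(G)$ is the least number of points
that $G$ shares with a non-trivial simple closed curve. It is at least the ordinary
face-width. For background on embeddings see \cite{MT}.

By a theorem of Robertson and Seymour \cite{RS}, sufficiently large face-width on a fixed
non-spherical surface forces a $K_6$-minor. Krakovski and Mohar \cite{KM} showed that the
condition $\nsfw(G)\ge7$ suffices on all these surfaces. We prove their theorem in a
slightly stronger form.

\begin{theorem}
\label{thm:main}
If a graph $G$ is embedded in a surface other than the sphere and $\nsfw(G)\ge6$, then
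$G$ has a $K_6$-minor.
\end{theorem}

The proof in \cite{KM}, which is the only earlier one known to us, starts from a shortest
non-separating closed face-chain. If the chain is 2-sided, it builds a cylindrical grid
around it, reroutes the grid to suit a linkage running outside the cylinder, and finds
$K_6$ by examining the positions of the ends. If the chain is 1-sided, it reduces the
problem to the projective plane, where it uses Randby's theorem \cite{Ra} and a list of
the 270 minor-minimal graphs of face-width four.

We take from \cite{KM} the shortest face-chain, the division into two cases, and the idea
of joining the two sides of a 2-sided chain by disjoint paths. The simplification comes
from choosing a \emph{leftmost} shortest chain. Its left boundary is a cycle $C$ along
which the pieces of the minor can be prescribed in advance. In both cases three branch
sets are subpaths of $C$, and the other three grow out of the faces next to $C$. No grid
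or list of graphs is involved, and apart from elementary surface topology we use only
Menger's theorem for two paths. Leftmost tie-breaking is a familiar device in algorithms
for planar graphs (see the discussion in \cite{EFL}), and our repeated splitting of a
non-trivial curve into shorter ones is Thomassen's 3-path condition \cite{Th}.

The bound in Theorem \ref{thm:main} cannot be lowered to $3$, as Mohar's apex graphs of
face-width three show \cite{Mo}. Krakovski and Mohar suspect that face-width $4$ is always
enough. They prove this for the projective plane, a result that we neither use nor reprove.
Other results on $K_6$-minors in surfaces of small genus can be found in \cite{FM,KMN}.

Graphs are finite and simple. For a directed cycle or path $C$, we write $C[a,b]$ for its
subpath from $a$ to $b$, and a round bracket means that the corresponding end is deleted.
We write $G-H$ for $G-V(H)$, and $|P|$ for the number of vertices of a path $P$. Two
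disjoint subgraphs are \emph{adjacent} if an edge joins them.

\section{A leftmost face-chain}
\label{sec:chain}

Suppose that Theorem \ref{thm:main} is false. For the rest of the paper, let
$G\subseteq\Sigma$ be a counterexample with $|V(G)|+|E(G)|$ minimum and, subject to this,
with the Euler genus of $\Sigma$ minimum. Faces are taken to include their boundaries.

\begin{lemma}
\label{lem:five}
\begin{enumerate}
\item[\rm(a)] Every face is a disk bounded by a cycle.
\item[\rm(b)] Every closed curve contained in the union of at most five faces is trivial.
\item[\rm(c)] $\nsfw(G)=6$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma$ be a simple closed curve that avoids $G$ or meets it only in one vertex. It
separates $\Sigma$ into two parts, one of which, $\Sigma_1$, is not a disk. Capping
$\Sigma_1$ with a disk gives an embedding of $G\cap\Sigma_1$ with non-separating
face-width at least $6$, because any curve can be pushed off the cap without new
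intersections with the graph. By minimality, the other part is a disk whose interior
avoids $G$. Hence the embedding is 2-cell. Moreover, no vertex occurs twice on a facial
walk, since a curve through the face joining the two occurrences would have edges on both
sides. This proves (a).

In any 2-cell embedding, a closed curve lying in $k$ faces is homotopic to a closed walk
in the vertex--face incidence graph that uses only these faces. If the curve is
non-trivial, the walk contains a non-trivial cycle. This cycle is a simple closed curve
that meets the graph in at most $k$ points, all of them vertices, and passes through each
face at most once. Part (b) follows. For (c), let $e$ be an edge. By (a), $G-e$ is 2-cell
embedded, and by minimality $\nsfw(G-e)\le5$. So $G-e$ has a curve of the kind just
described with $k\le5$, and it can be drawn to cross $e$ at most once.
\end{proof}

A \emph{closed face-chain} of length six is a sequence
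\[
   \Lambda=F_0,x_1,F_1,x_2,\dots,F_5,x_6
\]
of faces and vertices with $x_i\in F_{i-1}\cap F_i$. Indices are read modulo $6$, so
$x_0=x_6$. Joining $x_i$ to $x_{i+1}$ through the interior of $F_i$ gives a closed curve,
which we also denote by $\Lambda$. By Lemma \ref{lem:five} and its proof, some such chain
is non-trivial. In every non-trivial one the six faces are distinct, and:
\begin{enumerate}
\item[(S1)] non-consecutive faces of $\Lambda$ are disjoint;
\item[(S2)] no face meets both $F_i$ and $F_{i+3}$;
\item[(S3)] a face containing $x_i$ is disjoint from every face containing $x_{i+3}$.
\end{enumerate}
Indeed, a violation would express $\Lambda$ as the sum of two closed curves, each lying in
at most five faces. By (S1), the curve $\Lambda$ is simple.

Orient $F_0$ and carry the orientation along $\Lambda$ through $x_1,F_1,\dots,x_5,F_5$.
This defines left and right along $\Lambda\setminus\{x_0\}$. For $0\le i\le5$, let $C_i$
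be the path from $x_i$ to $x_{i+1}$ on the boundary of $F_i$ that lies to the left of
$\Lambda$. For $1\le i\le5$, let $d_i$ be the number of edges that leave $x_i$ to the left
of $\Lambda$. We choose the non-trivial chain $\Lambda$ and the orientation of $F_0$ so
that
\begin{equation}
\label{eq:lex}
   (|C_0|,d_1,|C_1|,d_2,\dots,d_5,|C_5|)
\end{equation}
is lexicographically smallest, and we put $C=C_0\cup\dots\cup C_5$.

Then $C$ is a cycle. Otherwise, by (S1), some $C_{i-1}$ and $C_i$ share a vertex
$y\ne x_i$, where $1\le i\le6$. Replacing $x_i$ by $y$ keeps $\Lambda$ non-trivial, by
Lemma \ref{lem:five}(b). If $i\le5$, this shortens $C_{i-1}$ and preserves the earlier
entries of \eqref{eq:lex}, and if $i=6$, it shortens $C_0$. Both are impossible.

The cycle $C$ is homotopic to $\Lambda$, and $F_i$ lies along the right side of $C_i$.
A face \emph{touches} a subpath $P$ of $C$ from a given side if it has a corner on that
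side of $C$ at a vertex of $P$. The next lemma contains all that we still need from the
choice of $\Lambda$.

\begin{lemma}
\label{lem:left}
\begin{enumerate}
\item[\rm(a)] No face contains both an inner vertex of $C_2$ and an inner vertex of $C_4$.
\item[\rm(b)] If a face $f$ touches $C_0$ from the left and a face $g$ touches $C_3$ from
the left, then $f\cap g=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If a face $f$ contains such vertices $u$ and $v$, replace $x_3,F_3,x_4$ by $u,f,v$.
This changes $\Lambda$ by a curve lying in four faces, so the chain stays non-trivial. It
shortens $C_2$ and preserves the earlier entries of \eqref{eq:lex}, a contradiction.

(b) Let $f$ touch $C_0$ at $u$, let $g$ touch $C_3$ at $v$, and suppose that $w$ is a
vertex of $f\cap g$. The chains
\begin{align*}
 \Lambda'&=F_0,u,f,w,g,v,F_3,x_4,F_4,x_5,F_5,x_6,\\
 \Lambda''&=F_0,x_1,F_1,x_2,F_2,x_3,F_3,v,g,w,f,u
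\end{align*}
have sum $\Lambda$, so one of them is non-trivial. In $\Lambda'$, the path $C_0$ becomes
$C_0[x_0,u]$, and if $u=x_1$ then $d_1$ decreases. In $\Lambda''$, the paths $C_0$ and
$C_3$ become $C_0[u,x_1]$ and $C_3[x_3,v]$, the entries between them are unchanged, and if
$v=x_4$ then $d_4$ decreases. Either way \eqref{eq:lex} decreases, a contradiction.
\end{proof}

We also need to know that each face meets $C$ only locally.

\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[\rm(a)] For every face $f$ there is an $i$ with $f\cap C\subseteq C(x_i,x_{i+3})$.
\item[\rm(b)] If faces $f$ and $g$ touch a path $C[x_i,x_{i+3}]$ from opposite sides, then
$f\cap g\subseteq C$. In particular, $f\ne g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume that $f$ meets $C$. The vertices of $f\cap C$ cut $C$ into arcs. Close up
each arc through $f$. The resulting curves have sum $C$, so one is non-trivial. By Lemma
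\ref{lem:five}(b), its arc has edges in at least five of the paths $C_j$. Thus three
consecutive paths $C_j$ lie in the interior of this arc, and they avoid $f$.

(b) Otherwise there is a closed curve that leaves $C[x_i,x_{i+3}]$ through $f$, passes
through a point of $(f\cap g)\setminus C$, returns through $g$, and closes up along
$C[x_i,x_{i+3}]$. A small perturbation of it crosses $C$ exactly once, so it is
non-trivial. But it lies in five faces.
\end{proof}

\section{Legs and ears along a cycle}
\label{sec:ears}

In this section we find connected subgraphs of $G-C$ that run alongside $C$. Remove from
$\Sigma$ a thin open band around $C$. This creates two cuffs if $C$ is 2-sided, and one
cuff, which goes twice along $C$, if $C$ is 1-sided. By a \emph{half-edge} we mean an end,
at a vertex of $C$, of an edge not in $C$. That vertex is its \emph{foot}. Each half-edge
crosses a cuff once, and $G$ has no other points on the cuffs.

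Let $f$ be a face that meets $C$. By Lemma \ref{lem:local}, all points of $f$ on the cuffs
lie along one side of some path $C(x_i,x_{i+3})$. The smallest arc of this part of the
cuff that contains them is the \emph{span} $I_f$ of $f$. It begins and ends with a segment
lying in $f$, and its ends lie on half-edges of the boundary of $f$. The spans cover the
cuffs, but no two spans cover a whole cuff, since each passes at most two of the vertices
$x_j$. A half-edge through an end of an inclusion-maximal span is called a \emph{leg}.

\begin{lemma}
\label{lem:ears}
\begin{enumerate}
\item[\rm(a)] The maximal spans have disjoint interiors.
\item[\rm(b)] If a component of the space $G\setminus C$ contains a leg, then all its
half-edges are legs.
\item[\rm(c)] If $I_f$ is maximal, then the boundary of $f$ contains a path of length at
least two that begins and ends with the legs at the ends of $I_f$ and has no inner vertex
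on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shorten $I_f$ slightly at both ends, and join the new ends by an arc in the interior of
$f$ outside the band. The resulting simple closed curve $\gamma_f$ is homotopic to a curve
in $f\cup C(x_i,x_{i+3})$, so it is trivial. It meets $G$ only by crossing the half-edges
that pass through the interior of $I_f$.

If two maximal spans $I_f$ and $I_g$ overlap, then exactly one end of $I_g$ lies in $I_f$.
After pushing the cuff part of $\gamma_g$ slightly into the band, $\gamma_f$ and
$\gamma_g$ cross exactly once. This is impossible, which proves (a).

A half-edge that is not a leg passes through the interior of a maximal span $I_f$, and so
enters the part of $\Sigma\setminus\gamma_f$ that does not contain $C$. Every half-edge
in the same component of $G\setminus C$ must then cross $\gamma_f$ as well. By (a), none of
them is a leg. This proves (b).

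For (c), follow the boundary of $f$ away from $C$, starting with the leg at one end of
$I_f$, until it first returns to $C$. It returns along a half-edge that meets $I_f$ and,
by (b), is a leg. By (a), this is the leg at the other end of $I_f$. If the path were a
single edge, the next maximal span would yield the same edge and so have the same ends as
$I_f$. These two spans would cover the cuff.
\end{proof}

The paths in (c) are called \emph{ears}. Thus legs and ears alternate around each cuff,
and every leg is an edge from $C$ to $G-C$. The two faces at a leg are the faces of its
two ears, and each of these faces contains exactly two legs. By the legs \emph{of} a
subpath $P$ of $C$ we mean those with feet in $P$.

\begin{lemma}
\label{lem:legs}
Every path $C(x_{i-1},x_{i+1})$ has a leg on each side. The feet of the right legs of
$C-x_0$ are precisely $x_1,\dots,x_5$. The path $C_3$ has a left leg.
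\end{lemma}

\begin{proof}
If the first claim fails, a span extends along all of $C[x_{i-1},x_{i+1}]$, although this
path lies in no $C(x_j,x_{j+3})$. The second claim follows from the first, because $F_j$
lies along the right side of $C_j$. If the third fails, the feet at the ends of some span
are inner vertices of $C_2$ and $C_4$, contrary to Lemma \ref{lem:left}(a).
\end{proof}

Fix a subpath $P$ of $C$ and one of its sides. Going along the cuff on this side, let $e$
be the last leg before $P$ and $e'$ the first leg after $P$. Take the union of the ears
from $e$ to $e'$ and delete the vertices of $C$. We call the result the \emph{fringe} of
$P$ on this side. As consecutive ears share a leg, we have:
\begin{enumerate}
\item[(F1)] The fringe is connected. It contains the ends off $C$ of $e$, of $e'$ and of
all legs of $P$ on this side, so it is adjacent to their feet.
\item[(F2)] If $P$ has a leg on this side, then every vertex of the fringe lies on a face
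that touches $P$ from this side at the foot of such a leg. Otherwise the fringe lies in a
single ear, whose span extends beyond both ends of $P$.
\item[(F3)] The fringes of two consecutive subpaths on the same side intersect.
\end{enumerate}

\section{Proof of the main result}

We obtain a contradiction by finding a $K_6$-minor in $G$. Whether $C$ is 2-sided or
1-sided, it will come from the following observation.

\begin{lemma}
\label{lem:k6}
Let $C$ be divided into three disjoint paths, and let $X,Y,Z$ be disjoint connected
subgraphs of $G-C$, each adjacent to all three paths. Suppose that
\begin{enumerate}
\item[\rm(i)] $G-C$ has disjoint connected subgraphs $X'\supseteq X$ and $Y'\supseteq Y$
that both meet $Z$, and
\item[\rm(ii)] $X$ and $Y$ lie in the same component of $G-C-Z$.
\end{enumerate}
Then $G$ has a $K_6$-minor.
\end{lemma}

\begin{proof}
Enlarge $X$ and $Y$ to the components of $X'-Z$ and $Y'-Z$ that contain them. They remain
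disjoint, and both are now adjacent to $Z$. Then add to $X$ the inner vertices of a
shortest path from $X$ to $Y$ in $G-C-Z$. Now $X$, $Y$, $Z$ and the three paths are
disjoint, connected and pairwise adjacent.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} when $C$ is 2-sided}

Here left and right are defined all around $C$. Divide $C$ into the four paths
\[
  P_0=C[x_0,x_1],\qquad P_1=C(x_1,x_3),\qquad P_2=C[x_3,x_4],\qquad P_3=C(x_4,x_6),
\]
indexed modulo $4$. Each of them lies in at most two faces. Any two consecutive ones,
together with the edge of $C$ between them, lie in three faces. Let $T_0,T_2$ be the left
fringes of $P_0,P_2$, and let $T_1,T_3$ be the right fringes of $P_1,P_3$. By Lemma
\ref{lem:legs}, each $P_i$ has a leg on each side, except that $P_0$ may have no left leg.
So (F1) gives:
\begin{equation}
\label{eq:adj}
 \text{$T_i$ is adjacent to $P_{i-1}$ and $P_{i+1}$, and also to $P_i$ if $i\ne0$.}
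\end{equation}
Let $W_L$ and $W_R$ be the unions of all left ears and of all right ears, respectively,
with the vertices of $C$ deleted. Both are connected, $T_0\cup T_2\subseteq W_L$, and
$T_1\cup T_3\subseteq W_R$.

\begin{lemma}
\label{lem:disjoint}
$W_L\cap W_R=\emptyset$, and $T_0,T_1,T_2,T_3$ are pairwise disjoint.
\end{lemma}

\begin{proof}
The face of a right ear touches $C$ from the right at some $x_j$, and every vertex of $C$
lies on $C[x_j,x_{j+3}]$ or on $C[x_{j-3},x_j]$. So $W_L\cap W_R=\emptyset$ by Lemma
\ref{lem:local}(b). By (F2) and Lemma \ref{lem:legs}, $T_1$ is covered by faces containing
$x_2$, and $T_3$ by faces containing $x_5$. So $T_1\cap T_3=\emptyset$ by (S3).

If $P_0$ has a left leg, then $T_0\cap T_2=\emptyset$ by (F2) and Lemma \ref{lem:left}(b).
Otherwise $T_0$ lies on a face $f$ that meets both $F_5$ and $F_1$. Putting $f$ in place of
$F_0$, with suitable vertices in place of $x_0$ and $x_1$, changes $\Lambda$ by a curve
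lying in four faces. So the new chain is non-trivial, and by (S2) no face meets both $f$
and $F_3$. Since $T_2$ is covered by faces that meet $F_3$, again $T_0\cap T_2=\emptyset$.
\end{proof}

Next we link the left fringes to the right ones. It will not matter which is linked to
which.

\begin{lemma}
\label{lem:link}
$G-C$ has disjoint connected subgraphs $Q\supseteq T_2\cup T_j$ and
$Z\supseteq T_0\cup T_k$, where $\{j,k\}=\{1,3\}$.
\end{lemma}

\begin{proof}
Suppose not, and apply Menger's theorem to $G-C$ with each $T_i$ contracted to a vertex.
We obtain $S$, either a single vertex or one of the $T_i$, such that $G-C-S$ has no path
from $T_0\cup T_2$ to $T_1\cup T_3$. One of $W_L,W_R$ is disjoint from $S$; let $K$ be the
component of $G-C-S$ that contains it. Call the corresponding side of $C$ \emph{far} and
the other side \emph{near}, and call $P_i$ and $T_i$ near or far according to the side of
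$T_i$. Then $K$ avoids both near fringes $T_i$.

In the dual graph, the edges of $G$ with exactly one end in $K$ form the boundary of a set
of faces, so their sum is trivial. They include all far legs. The far legs form a dual
cycle that differs from the far cuff by the trivial curves $\gamma_f$ of Lemma
\ref{lem:ears}, so this cycle is non-trivial. Hence the remaining edges leaving $K$ contain
a non-trivial dual cycle $\gamma$.

By Lemma \ref{lem:ears}(b), each edge crossed by $\gamma$ either joins $K$ to $S$ or is a
near leg. In the latter case its foot lies in a far path, by (F1). Deform $\gamma$ by
sliding each crossing along its edge to the end outside $K$. If two consecutive crossed
edges are near legs, then they belong to one ear. This ear meets $K$, so it is not part of
a near fringe $T_i$, and therefore both feet lie in the same far path $P_m$. Replace the
arc of $\gamma$ between these feet by the subpath of $P_m$ joining them. The change lies in
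three faces, so $\gamma$ stays non-trivial.

Make all such replacements. As $\gamma$ cannot lie in a path, it now consists of arcs with
ends $s,s'\in S$, each of one of two types:
\begin{enumerate}
\item[(A)] it runs from $s$ to $s'$ in one face $f$;
\item[(B)] it runs from $s$ through a face $f$ to a far path $P_m$, then along $P_m$, and
then through a face $f'$ to $s'$.
\end{enumerate}
We show that $\gamma$ is a sum of closed curves each lying in at most five faces, contrary
to Lemma \ref{lem:five}(b). If $S$ lies on a single face, it suffices to close up each arc
in that face.

Otherwise $S$ is a near fringe $T_i$ and, by (F2), each vertex $s$ of $S$ lies on a face
$g_s$ that meets $P_i$. Join $s$ to a fixed vertex of $P_i$ by a curve in $g_s\cup P_i$,
and use these curves to close up the arcs. An arc of type (A) gives a closed curve in
$P_i\cup g_s\cup f\cup g_{s'}$, hence in five faces. For an arc of type (B), the paths
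$P_i$ and $P_m$ are consecutive, so together they form a subpath $P$ of $C$ lying in three
faces. The closed curve splits along $P$ into one curve in $P\cup g_s\cup f$ and one in
$P\cup f'\cup g_{s'}$. Each of these lies in five faces.
\end{proof}

Take $Q$ and $Z$ from Lemma \ref{lem:link}, and put $X=T_2$ and $Y=T_j$. Divide $C$ into
$P_2$, $P_j$ and the path formed by $P_0$ and $P_k$. By \eqref{eq:adj}, $X$ and $Y$ are
adjacent to all three. So is $Z$, because $T_0$ is adjacent to $P_j$ and $P_k$, and $T_k$
is adjacent to $P_2$. Condition (i) of Lemma \ref{lem:k6} holds with $X'=W_L$ and
$Y'=W_R$, and $Q$ gives condition (ii). Hence $G$ has a $K_6$-minor, a contradiction.

\subsection{Proof of Theorem \ref{thm:main} when $C$ is 1-sided}

This time divide $C$ into the three paths
\[
   P_1=C(x_0,x_3),\qquad P_2=C[x_3,x_4],\qquad P_3=C(x_4,x_6],
\]
and extend left and right along $P_3$ to $x_6$. Let $L_i$ and $R_i$ be the left and right
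fringes of $P_i$. They occur around the single cuff in the cyclic order
\[
   L_1,\ L_2,\ L_3,\ R_1,\ R_2,\ R_3,
\]
and consecutive ones intersect by (F3). By Lemma \ref{lem:legs}, every $P_i$ has a leg on
each side. So by (F1), each of the six fringes is adjacent to all of $P_1,P_2,P_3$.

The right legs of $P_1$ have their feet in $\{x_1,x_2\}$, and those of $P_3$ have their
feet in $\{x_5,x_6\}$. Hence (F2) and Lemma \ref{lem:local}(b), applied to the indicated
paths, give
\begin{align*}
 (L_2\cup L_3)\cap(R_2\cup R_3)&=\emptyset &&\text{from } C[x_3,x_6],\\
 L_1\cap R_1&=\emptyset &&\text{from } C[x_0,x_3],\\
 L_2\cap R_1&=\emptyset &&\text{from } C[x_1,x_4],\\
 R_3\cap R_1&=\emptyset &&\text{from } C[x_5,x_2].
\end{align*}
In the last line the two sides are opposite because $C$ is 1-sided.

Put $X=L_2$, $Y=R_3$ and $Z=R_1$. These subgraphs are disjoint. Condition (i) of Lemma
\ref{lem:k6} holds with $X'=L_2\cup L_3$ and $Y'=R_2\cup R_3$. Condition (ii) holds because
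$L_1$ meets $X$ and $Y$ and avoids $Z$. So $G$ has a $K_6$-minor in this case too, and
Theorem \ref{thm:main} is proved. \qed

\end{document}
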